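\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ht}{\mathcal H_{3t}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Exact dg categories: a short proof]
{Exact dg categories: a short proof of the extriangulation theorem}
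\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that the $H^0$-category of an exact dg
category is canonically extriangulated. We divide the derived category of the
connective cover by the dg modules with bounded effaceable cohomology, and
identify classes of conflations with morphisms of degree one in the quotient.
The main step is a vanishing lemma, proved by a telescope argument. We also
recover Chen's criterion for the structure to be triangulated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof that the {\em exact dg categories} of
Chen~\cite{Chen1} enhance the extriangulated categories of
Nakaoka--Palu~\cite{NP1}. The categories involved are displayed in the diagram
\[
\begin{tikzcd}
H^0(\A)\ar[r,hook]\ar[rd,hook]&\D=\D(\tau_{\leq 0}\A)\ar[d]\\
&\Q=\D/\N.
\end{tikzcd}
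\]
Here $\A$ is an exact dg category, and $\N$ consists of the dg modules whose
cohomology is bounded and {\em effaceable}, i.e.~each cohomology class is killed
by a deflation. We show that the diagonal functor is fully faithful and that
$\Hom_{\Q}(C,\Sigma A)$ classifies the conflations with ends $A$ and $C$. This
yields the main theorem of~\cite{Chen1}, with the same bifunctor and the same
realisation.

\begin{theoremA}[{\cite[Theorem 4.26]{Chen1}}; see Theorem~\ref{thm:main}]
For a small exact dg category $\A$, the equivalence classes of conflations form
a biadditive bifunctor $\mathbb E$ on $H^0(\A)$. Sending a conflation to its
underlying sequence defines a realisation $\mathfrak s$, and
$(H^0(\A),\mathbb E,\mathfrak s)$ is extriangulated.
\end{theoremA}

Chen verifies the axioms one by one. For this, he develops homotopy pullbacks in
derived categories of diagrams, compares them with $A_\infty$-functors, proves a
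series of diagram lemmas and Quillen's obscure axiom, and constructs the group
law by hand. Direct verifications were also given by Nakaoka--Palu~\cite{NP2}
for exact $\infty$-categories, and by Mochizuki--Nakaoka~\cite{MN} for $n$-exact
dg categories.

The other known approach, which we follow, is to embed into a triangulated
category. Klemenc~\cite{Klemenc} does this for exact $\infty$-categories by
dividing finite complexes by the defects of conflations; see also~\cite{SW}, and
\cite{Chen2} for a dg version which builds on~\cite{Chen1}. To control the
quotient, he proves by diagram lemmas that defects are stable under kernels,
cokernels and extensions. The work closest to ours is that of
Nielsen--Winges~\cite[\S2]{NW}. Their embedding rests on the left exactness of
$\infty$-categorical sheafification, its compatibility with additive presheaves
and the theory of Grothendieck prestable $\infty$-categories, and they recognise
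exact sequences by the obscure axiom.

Our simplification lies in the choice of $\N$. As it is defined by a condition on
cohomology without any finite generation, its stability under cones and
truncations is immediate. What remains to be shown is that effaceable modules
admit no non-zero morphisms to $T$ or $\Sigma T$ for $T\in\A$, and this takes a few lines
(Lemma~\ref{lem:key}). We need no sheaves, no $\infty$-categories, no diagram
lemmas for conflations and no obscure axiom. From~\cite{Chen1} we take only
definitions. The outside input is listed in Subsections~\ref{ss:dg},
\ref{ss:connective} and~\ref{ss:tria}.

Several ingredients are borrowed. Effaceable functors are the classical tool for
the Gabriel--Quillen embedding, cf.~\cite[Appendix A]{Keller90}. Resolving them
by sums of defects, and realising an extension by first effacing it and then
pushing out, both occur in~\cite[proofs of Theorems 2.7 and 2.11]{NW}. The
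telescope is that of B\"okstedt--Neeman~\cite{BN}. The truncation of fractions in
Proposition~\ref{prop:fractions} is modelled on
Amiot~\cite[Proposition 2.9]{Amiot}. The description of morphisms of complexes
by cones in Section~\ref{sec:ses} is standard, cf.~\cite[\S2]{MN}.

The same quotient gives the second theorem of~\cite{Chen1}.

\begin{theoremB}[{\cite[Theorem 6.5]{Chen1}}; see Theorem~\ref{thm:stable}]
The structure of Theorem~A is triangulated precisely when $\A$ is stable and
every homotopy short exact sequence is a conflation.
\end{theoremB}

Section~\ref{sec:rec} contains the definitions, and Section~\ref{sec:ses}
translates them into the derived category. Theorem~A is proved in
Section~\ref{sec:main} and Theorem~B in Section~\ref{sec:stable}.

\section{Recollections on dg categories and extriangulated categories}
\label{sec:rec}

In this section, we fix notation and state the standard facts that we use.

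\subsection{Dg categories}\label{ss:dg}
Let $\A$ be a small dg category over a commutative ring such that $H^0(\A)$ is
additive. We identify its objects with the right dg modules they represent. The
derived category $\D=\D(\A)$ is triangulated and has coproducts, cohomology
commutes with coproducts, and $\Hom_{\D}(T,\Sigma^nM)=H^nM(T)$ for $T\in\A$,
cf.~\cite{Keller94}. In particular, $H^0(\A)$ is a full subcategory of $\D$.

Let $f:A\to B$ be closed of degree $0$ in $\A$. Its cone $Y=\Sigma A\oplus B$
fits into the triangle
\[
A\xrightarrow{f}B\xrightarrow{\iota}Y\xrightarrow{\partial}\Sigma A.
\]
The inclusion of the first summand is a morphism $\eta:A\to Y$ of degree $-1$
with $d(\eta)=\iota f$. A homogeneous morphism $u:Y\to M$ is the same as the pair
$(u\iota,u\eta)$, and
\begin{equation}\label{eq:cone}
d(u)\iota=d(u\iota),\qquad d(u)\eta=d(u\eta)-(-1)^{|u|}u\iota f.
\end{equation}
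Morphisms in $\D$ with source $Y$, or with source in $\A$, are homotopy classes of
closed morphisms of degree $0$.

\subsection{Exact dg categories}
The following notions are those of \cite[\S\S3--4]{Chen1}, written in explicit
form. A {\em $3$-term h-complex} $X=(f,j,h)$ is a diagram
\[
\begin{tikzcd}
A\ar[r,"f"]\ar[rr,bend right,"h"swap]&B\ar[r,"j"]&C
\end{tikzcd}
\]
in $\A$ with $f,j$ closed of degree $0$, $|h|=-1$ and $d(h)=-jf$. We put
$Y=\Cone(f)$, and use primes for the data attached to a second h-complex $X'$.
Given $f$, the pairs $(j,h)$ correspond to the closed morphisms of degree~$0$
\[
\eps:Y\to C,\qquad \eps\iota=j,\quad \eps\eta=-h.
\]
Given $j$, the pairs $(f,h)$ are the closed morphisms
$\alpha:A\to\Sigma^{-1}\Cone(j)$ of degree~$0$. We put
\[
\Tot X=\Cone(\eps)=\Sigma\,\Cone(\alpha).
\]
The h-complex $X$ is {\em homotopy left exact} if $H^n(\alpha)$ is invertible for
$n\leq0$. It is {\em homotopy right exact} if $\Hom_{\D}(\eps,\Sigma^nT)$ is
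bijective for $n\leq 0$ and $T\in\A$. It is {\em homotopy short exact} if both
conditions hold.

The h-complexes form a dg category. A morphism $\theta:X\to X'$ of degree $n$ is
a tuple $(a,b,c;s_1,s_2;t)$, where $a:A\to A'$, $b:B\to B'$, $c:C\to C'$ have
degree~$n$, where $s_1:A\to B'$, $s_2:B\to C'$ have degree $n-1$, and where
$t:A\to C'$ has degree $n-2$. With $e=(-1)^n$, differential and composition are
given by
\begin{align*}
d\theta=\big(&da,db,dc;\ ds_1-e(f'a-bf),\ ds_2-e(j'b-cj);\\
&dt+h'a+e(j's_1+s_2f-ch)\big),\\
\theta'\theta=\big(&a'a,b'b,c'c;\ b's_1+es_1'a,\ c's_2+es_2'b;\
c't+t'a-es_2's_1\big).
\end{align*}
Its $H^0$-category is $\Ht(\A)$. The {\em ends} of a morphism in $\Ht(\A)$ are the
classes of $a$ and $c$ in $H^0(\A)$.

A {\em homotopy square} is a diagram in $\A$
\begin{equation}\label{eq:square}
\begin{tikzcd}
A\ar[r,"f"]\ar[d,"a"swap]\ar[rd,"s"]&B\ar[d,"b"]\\
A'\ar[r,"f'"swap]&B'
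\end{tikzcd}
\end{equation}
whose sides are closed of degree $0$, with $|s|=-1$ and $d(s)=f'a-bf$. The
components $b,f',-s$ define a closed morphism
$\psi:\Cone([f,-a]^{\intercal}:A\to B\oplus A')\to B'$. The square is a {\em
homotopy pushout} if $\Hom_{\D}(\psi,\Sigma^nT)$ is bijective for $n\leq0$ and
$T\in\A$. Homotopy pullbacks are defined dually.

\begin{definition}[{\cite[Definition 4.1]{Chen1}}]
An {\em exact structure} on $\A$ is a class of homotopy short exact sequences
$(f,j,h)$, closed under isomorphisms in $\Ht(\A)$, which satisfies the axioms
below. Its members are the {\em conflations}; one calls $f$ an {\em inflation}
and $j$ a {\em deflation}.
\begin{itemize}
\item[Ex0] The identity of $0$ is a deflation.
\item[Ex1] Deflations are closed under composition.
\item[Ex2] The homotopy pullback of a deflation along any morphism of $Z^0(\A)$
exists and is a deflation.
\item[Ex2$^{op}$] The homotopy pushout of an inflation along any morphism of
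$Z^0(\A)$ exists and is an inflation.
\end{itemize}
Two conflations with the same $A$ and $C$ are {\em equivalent} if there is a
morphism between them in $\Ht(\A)$ whose ends are identities.
\end{definition}

\subsection{The connective cover}\label{ss:connective}
The categories $H^0(\A)$ and $\Ht(\A)$, the homotopy squares and the exactness
conditions involve only morphisms of $\A$ of negative degree and closed morphisms
of degree $0$. So they are literally the same for $\A$ and for $\tau_{\leq0}\A$.
{\em From now on we replace $\A$ by $\tau_{\leq0}\A$.} Thus $\A$ has no non-zero
morphisms of positive degree, and
\begin{equation}\label{eq:conn}
\Hom_{\D}(T,\Sigma T')=0\qquad\text{for }T,T'\in\A.
\end{equation}
The usual truncations of complexes now define a t-structure on $\D$. Its aisle
$\D^{\leq0}$ consists of the dg modules without cohomology in positive degrees.
Its heart is the category of right $H^0(\A)$-modules, which we simply call {\em
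modules}.

\subsection{Triangulated and extriangulated categories}\label{ss:tria}
Let $\N$ be a thick subcategory of $\D$. The Verdier quotient $\D/\N$ is
triangulated, the quotient functor is a triangle functor, and the following hold
\cite[\S2.1]{Neeman}:
\begin{itemize}
\item[(V1)] every morphism of $\D/\N$ has the form $u^{-1}g$, where $u$ and $g$ are
morphisms of $\D$ and the cone of $u$ lies in $\N$;
\item[(V2)] a morphism of $\D$ vanishes in $\D/\N$ if and only if it factors
through an object of $\N$.
\end{itemize}
We form such quotients in a larger universe. About extriangulated categories we
use only their basic example \cite[Proposition 3.22 and Remark 2.18]{NP1}:
\begin{itemize}
\item[(NP)] a full additive extension-closed subcategory of a triangulated
category is extriangulated, with bifunctor $\Hom(-,\Sigma-)$, where $\delta$ is
realised by $A\to B\to C$ whenever $A\to B\to C\xrightarrow{\delta}\Sigma A$ is a
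triangle.
\end{itemize}

\section{Homotopy short exact sequences in the derived category}\label{sec:ses}

In this section, we restate the definitions in terms of $\D$. No exact structure
is involved. Put
\[
\LL=\{W\in\D\mid \Hom_{\D}(W,\Sigma^nT)=0\text{ for all }T\in\A\text{ and }n\leq1\}.
\]
This class is closed under $\Sigma$, extensions and coproducts. A morphism whose
cone lies in $\LL$ induces bijections on $\Hom_{\D}(-,T)$ for $T\in\A$. The {\em
defect} of an h-complex $X$ is the module
\[
D_X=\mathrm{cok}\big(H^0(j):H^0\A(-,B)\to H^0\A(-,C)\big).
\]
By~\eqref{eq:cone}, a homotopy square~\eqref{eq:square} defines a closed morphism
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi:\Cone(f)\to\Cone(f'),\qquad \phi\iota=\iota'b,\quad
\phi\eta=\eta'a-\iota's,\\
\text{which satisfies}\quad \partial'\phi=(\Sigma a)\partial.
\end{gathered}
\end{equation}
Every closed morphism $\Cone(f)\to\Cone(f')$ of degree $0$ arises in this way,
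because its component $B\to\Sigma A'$ lies in $\A(B,A')^1=0$.

\begin{lemma}\label{lem:exact}\leavevmode
\begin{itemize}
\item[a)] If $X$ is homotopy left exact, then $\Tot X\cong D_X$ in $\D$.
\item[b)] If $X$ is homotopy right exact, then $\Tot X\in\LL$.
\item[c)] If \eqref{eq:square} is a homotopy pushout, then $\Cone(\phi)\in\LL$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The map $H^n(\alpha)$ is bijective for $n\leq0$, and injective for $n=1$
by~\eqref{eq:conn}. Hence $H^n\Cone(\alpha)=0$ for $n\leq0$. Since $\Tot X$ lies
in $\D^{\leq0}$, its cohomology is concentrated in degree $0$. There it equals
$\mathrm{cok}\,H^0(\eps)$, which is $D_X$ because $H^0(\iota)$ is surjective.

b) The map $\Hom_{\D}(\eps,\Sigma^nT)$ is bijective for $n\leq0$, and injective for
$n=1$ by~\eqref{eq:conn}. The long exact sequence gives the claim.

c) The argument for b) shows that $\Cone(\psi)\in\LL$. The cones of $\psi$ and
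$\phi$ are the same dg module, namely the total module
$\Sigma^2A\oplus\Sigma B\oplus\Sigma A'\oplus B'$ of the square.
\end{proof}

\begin{lemma}\label{lem:morphisms}
Let $X$, $X'$ be h-complexes and $a:A\to A'$, $c:C\to C'$ morphisms of $H^0(\A)$.
There is a morphism $X\to X'$ with ends $a,c$ if and only if there is a morphism
$\phi:Y\to Y'$ in $\D$ with $\eps'\phi=c\eps$ and
$\partial'\phi=(\Sigma a)\partial$.
\end{lemma}

\begin{proof}
Consider a tuple $(a,b,c;s_1,s_2;t)$ of degree $0$. Define $\phi$ from $(a,b,s_1)$
by~\eqref{eq:phi}, and $u:Y\to C'$ by $u\iota=s_2$, $u\eta=t$.
By~\eqref{eq:cone}, the tuple is closed if and only if $\phi$ is closed and
$d(u)=\eps'\phi-c\eps$. This proves necessity.

Conversely, represent $\phi$ by a closed morphism, with component $a_0:A\to A'$.
Then $\Sigma(a-a_0)\partial=0$ in $\D$, so $a-a_0=wf$ in $H^0(\A)$ for some
$w:B\to A'$. Define $v:Y\to Y'$ of degree $-1$ by $v\iota=\eta'w$, $v\eta=0$.
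Replacing $\phi$ by $\phi+d(v)$ replaces $a_0$ by $a_0+wf$, which represents $a$.
A null-homotopy $u$ of $\eps'\phi-c\eps$ now completes the tuple.
\end{proof}

The next fact is well known, cf.~\cite[Proposition 8.2.2.3]{Lefevre}.

\begin{lemma}\label{lem:iso}
A morphism $\theta:X\to X'$ of $\Ht(\A)$ is invertible if its components $a,b,c$
are invertible in $H^0(\A)$.
\end{lemma}

\begin{proof}
For any h-complex $Z$, filter the complexes $\Hom(Z,X)$ and $\Hom(Z,X')$ by the
subcomplexes of tuples whose first three, respectively first five, entries
vanish. The subquotients are sums of shifted morphism complexes of $\A$, on
which $\theta$ acts by composition with $a$, $b$ or $c$. So $\theta$ induces a
quasi-isomorphism, and the Yoneda lemma applies.
\end{proof}

\section{Exact dg categories}\label{sec:main}

In this section, $\A$ carries an exact structure. We construct the quotient $\Q$,
compute morphisms in it, and deduce Theorem~A.

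\subsection{Effaceable modules}
A module $M$ is {\em effaceable} if, for every $C\in\A$ and $x\in M(C)$, there is a
deflation $j:B\to C$ with $xj=0$. From now on, a {\em defect} is the defect of a
conflation. By Lemma~\ref{lem:exact}, defects belong to $\LL$.

\begin{lemma}\label{lem:serre}
The effaceable modules form a Serre subcategory which is closed under coproducts
and contains the defects. Each of them is a quotient of a coproduct of defects.
\end{lemma}

\begin{proof}
By Ex0 and Ex2, every object is the target of a deflation, so $0$ is effaceable.
Closure under submodules and quotients is clear. Closure under extensions follows
from Ex1, and it implies closure under coproducts since each element lies in a
finite sum. An element of $D_X(T)$ is represented by some $c:T\to C$, and Ex2
gives a deflation $j'$ such that $cj'$ factors through $j$ in $H^0(\A)$. So defects
are effaceable. Finally, if $x\in M(C)$ is killed by the deflation of $X$, then $x$
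lies in the image of a morphism $D_X\to M$.
\end{proof}

\begin{lemma}\label{lem:key}
Every effaceable module $M$ belongs to $\LL$.
\end{lemma}

\begin{proof}
Put $M_0=M$. By Lemma~\ref{lem:serre}, there are exact sequences of effaceable
modules $0\to M_{n+1}\to P_n\to M_n\to0$, $n\geq0$, where $P_n$ is a coproduct of
defects. They yield triangles
\[
\Sigma^nP_n\longrightarrow\Sigma^nM_n\xrightarrow{\ t_n\ }\Sigma^{n+1}M_{n+1}
\longrightarrow\Sigma^{n+1}P_n .
\]
Let $g_0:M\to\Sigma^mT$ be a morphism with $T\in\A$ and $m\leq1$. Since
$\Sigma^nP_n\in\LL$, we find inductively $g_n:\Sigma^nM_n\to\Sigma^mT$ with
$g_{n+1}t_n=g_n$. The $t_n$ define an endomorphism $t$ of
$W=\bigoplus_{n\geq0}\Sigma^nM_n$, and the $g_n$ define $g:W\to\Sigma^mT$ with
$g(1-t)=0$. For degree reasons, $t$ vanishes on cohomology. So $1-t$ is invertible
in $\D$, and $g=0$.
\end{proof}

Let $\N\subseteq\D$ be the full subcategory of those $N$ such that $H^nN$ is
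effaceable for all $n$ and zero for almost all $n$. By Lemma~\ref{lem:serre}, it is
a thick subcategory. We put $\Q=\D/\N$.

\begin{proposition}\label{prop:fractions}
Let $Y\in\D^{\leq0}$ and $C,T\in\A$.
\begin{itemize}
\item[a)] The map $\Hom_{\D}(Y,T)\to\Hom_{\Q}(Y,T)$ is bijective. In particular,
the functor $H^0(\A)\to\Q$ is fully faithful.
\item[b)] The map $\Hom_{\D}(Y,\Sigma T)\to\Hom_{\Q}(Y,\Sigma T)$ is injective.
\item[c)] For each $\delta:C\to\Sigma T$ in $\Q$, there is a deflation $j:B\to C$
with $\delta j=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N\in\N$. Every morphism $Y\to N$ factors through $\tau_{\leq0}N\in\N$. This
object is a finite iterated extension of objects $\Sigma^nM$ with $n\geq0$ and $M$
effaceable, so it lies in $\LL$ by Lemma~\ref{lem:key}. By (V2), both maps are
injective.

Write a morphism $Y\to T$ of $\Q$ as $u^{-1}g$, with $g:Y\to Z$ and a triangle
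$T\xrightarrow{u}Z\xrightarrow{v}N\to\Sigma T$, where $N\in\N$. The morphism
$\tau_{\leq0}N\to N$ lifts along $v$, since $\Hom_{\D}(\tau_{\leq0}N,\Sigma T)=0$.
Hence $vg=vg_0$ for some $g_0:Y\to Z$ which factors through $\tau_{\leq0}N$. Then
$g-g_0=ug'$ for some $g'$ in $\D$, and $g'=u^{-1}g$ in $\Q$. This proves a).

For c), write $\delta=u^{-1}g$ with a triangle
$\Sigma T\xrightarrow{u}Z\xrightarrow{v}N\to\Sigma^2T$, where $N\in\N$. The element
$vg\in H^0N(C)$ is killed by a deflation $j:B\to C$. So $gj$ factors through $u$,
and thus vanishes by~\eqref{eq:conn}.
\end{proof}

\begin{remark}
Boundedness cannot be dropped from the definition of $\N$. If all morphisms
$0\to C$ are deflations, as in a pretriangulated dg category, then every module
is effaceable; cf.~\cite[Remark 2.8]{NW}.
\end{remark}

\subsection{Conflations and triangles}
Let us call an h-complex $X$ {\em distinguished} if $\eps$ is invertible in $\Q$.
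We then put $\delta_X=\partial\eps^{-1}$ and obtain a triangle in $\Q$
\begin{equation}\label{eq:triangle}
A\xrightarrow{f}B\xrightarrow{j}C\xrightarrow{\delta_X}\Sigma A.
\end{equation}
Conflations are distinguished, since $\Tot X\cong D_X\in\N$.

\begin{proposition}\label{prop:classes}\leavevmode
\begin{itemize}
\item[a)] Let $X$ be distinguished and $X'$ a conflation. There is a morphism
$X\to X'$ with given ends $a,c$ if and only if
$(\Sigma a)\delta_X=\delta_{X'}c$.
\item[b)] Every morphism $\delta:C\to\Sigma A'$ of $\Q$ with $C,A'\in\A$ is of the
form $\delta_X$ for a conflation $X$.
\item[c)] Every distinguished h-complex is a conflation.
\end{itemize}
\end{proposition}

\begin{proof}
a) Necessity follows from Lemma~\ref{lem:morphisms}. Assume that the equality
holds. Then $\delta_{X'}cj=0$, so $cj=j'b$ for some $b$, first in $\Q$ and hence in
$H^0(\A)$. Therefore the composition
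\[
Y\xrightarrow{c\eps}C'\longrightarrow\Tot X'\cong D_{X'}
\]
is killed by $\iota$ and factors through $\Sigma A$. As
$\Hom_{\D}(\Sigma A,D_{X'})=0$, it is zero. So $c\eps=\eps'\phi$ for some
$\phi:Y\to Y'$ in $\D$. In $\Q$, we have
\[
\partial'\phi=\delta_{X'}c\eps=(\Sigma a)\delta_X\eps=(\Sigma a)\partial.
\]
By Proposition~\ref{prop:fractions} b), the outer terms agree in $\D$. We conclude
by Lemma~\ref{lem:morphisms}.

b) By Proposition~\ref{prop:fractions} c), there is a conflation $X$ ending in $C$
with $\delta j=0$. By~\eqref{eq:triangle} and full faithfulness, we have
$\delta=(\Sigma a)\delta_X$ for some $a:A\to A'$ in $Z^0(\A)$. Axiom Ex2$^{op}$
provides a homotopy pushout~\eqref{eq:square} and a conflation $X'=(f',j',h')$. Let
$\phi$ be as in~\eqref{eq:phi}. By Lemma~\ref{lem:exact}, both $\eps:Y\to C$ and
$\eps'\phi:Y\to C'$ induce bijections on $\Hom_{\D}(-,T)$ for $T\in\A$. By the
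Yoneda lemma, $\eps=c\eps'\phi$ in $\D$ for a homotopy equivalence $c:C'\to C$.

The tuple $(1,1,c;0,0;0)$ is an isomorphism from $X'$ to $X''=(f',cj',ch')$ by
Lemma~\ref{lem:iso}. So $X''$ is a conflation. It has $\eps''=c\eps'$, whence
\[
\delta_{X''}\eps=\delta_{X''}\eps''\phi=\partial'\phi=(\Sigma a)\partial=\delta\eps.
\]
Since $\eps$ is invertible in $\Q$, we get $\delta_{X''}=\delta$.

c) Let $X$ be distinguished. By b) and a), there is a conflation $X'$ with
$\delta_{X'}=\delta_X$ and a morphism $X\to X'$ whose ends are identities. It
induces a morphism between the triangles~\eqref{eq:triangle}, so its middle
component is invertible in $\Q$, and hence in $H^0(\A)$. By Lemma~\ref{lem:iso},
$X$ is isomorphic to $X'$.
\end{proof}

\subsection{The extriangulated structure on $H^0(\A)$}
Let $\C\subseteq\Q$ be the essential image of $H^0(\A)$.

\begin{theorem}\label{thm:main}
Equivalence of conflations is an equivalence relation. Let $\mathbb E(C,A)$ be
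the set of classes $[X]$ of conflations with first term $A$ and last term~$C$.
\begin{itemize}
\item[1)] For $a:A\to A'$ in $H^0(\A)$, there is a unique class $a_*[X]=[X']$ such
that there exists a morphism $X\to X'$ with ends $a,1_C$. Dually for $c^*[X]$.
\item[2)] With these operations and the Baer sum, $\mathbb E$ is a biadditive
bifunctor, and $[X]\mapsto\delta_X$ is an isomorphism
$\mathbb E\cong\Hom_{\Q}(-,\Sigma-)$ of bifunctors on $H^0(\A)$.
\item[3)] The rule $\mathfrak s([X])=[A\xrightarrow{f}B\xrightarrow{j}C]$ is well
defined, and $(H^0(\A),\mathbb E,\mathfrak s)$ is extriangulated.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:classes} a), two conflations are equivalent if and only if
$\delta_X=\delta_{X'}$. So this is an equivalence relation, and by b) the map
$[X]\mapsto\delta_X$ is a bijection onto $\Hom_{\Q}(C,\Sigma A)$. By a) again, the
classes $a_*[X]$ and $c^*[X]$ exist and are unique: they correspond to
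$(\Sigma a)\delta_X$ and $\delta_Xc$. This proves 1), and we transport the group
structure along the bijection.

The Baer sum is $\nabla_*\Delta^*[X\oplus X']$, where $\Delta$ is the diagonal of
$C$ and $\nabla$ the codiagonal of $A$. It is defined in~\cite{Chen1} in a model of
$\A$ where $Z^0(\A)$ is additive, so that $X\oplus X'$ can be formed termwise. In
that case $X\oplus X'$ is distinguished, hence a conflation, and
$\delta_{X\oplus X'}=\delta_X\oplus\delta_{X'}$. So the Baer sum corresponds to
$\delta_X+\delta_{X'}$. (In any model, a biadditive structure on the set-valued
bifunctor $\mathbb E$ is unique, being given by
$\mathbb E(C,A)^2\cong\mathbb E(C,A\oplus A)\to\mathbb E(C,A)$.) This proves 2).

By Proposition~\ref{prop:classes} b), each triangle $A\to Z\to C\to\Sigma A$ of
$\Q$ with $A,C\in\A$ is isomorphic to a triangle~\eqref{eq:triangle}. So $\C$ is
extension-closed, and it is extriangulated by (NP). Under the equivalence
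$H^0(\A)\to\C$, its bifunctor is $\mathbb E$ by 2), and its realisation is
$\mathfrak s$ by~\eqref{eq:triangle}. This proves 3).
\end{proof}

\section{Stable dg categories}\label{sec:stable}

In this section, we read off Theorem~B from the position of $\C$ in $\Q$.
Following \cite[Definition 6.1]{Chen1}, we call $\A$ {\em stable} if
\begin{itemize}
\item[(a)] each morphism of $Z^0(\A)$ is the morphism $j$ of a homotopy left exact
h-complex and the morphism $f$ of a homotopy right exact one, and
\item[(b)] homotopy left and right exactness are equivalent for h-complexes.
\end{itemize}
The canonical exact structure of a stable dg category consists of all homotopy
short exact sequences.

\begin{theorem}\label{thm:stable}
For a small exact dg category $\A$, the following are equivalent:
\begin{itemize}
\item[1)] $(\mathbb E,\mathfrak s)$ comes from a triangulated structure on
$H^0(\A)$;
\item[2)] $\C$ is a triangulated subcategory of $\Q$;
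\item[3)] $\A$ is stable and carries its canonical exact structure.
\end{itemize}
\end{theorem}

\begin{proof}
Each of 1) and 3) provides, for every $A\in\A$, conflations $A\to0\to A''$ and
$A'\to0\to A$, where $0$ denotes a zero object of $H^0(\A)$.
By~\eqref{eq:triangle}, $\C$ is then closed under $\Sigma^{\pm1}$. As it is
extension-closed, 2) follows. Clearly 2) implies 1). It remains to deduce 3)
from~2).

Let $f:A\to B$ be in $Z^0(\A)$. Its cone $Y$ is isomorphic in $\Q$ to some
$C\in\A$. By Proposition~\ref{prop:fractions} a), the isomorphism comes from a
closed morphism $\eps:Y\to C$. This defines a distinguished h-complex, so $f$ is an
inflation by Proposition~\ref{prop:classes} c).

Let $j:B\to C$ be in $Z^0(\A)$. Then $F=\Sigma^{-1}\Cone(j)$ is isomorphic in $\Q$ to
some $A\in\A$. Proposition~\ref{prop:fractions} a), applied to $A$ and $\Sigma A$, and
the five lemma show that $\Hom_{\D}(A,F)\to\Hom_{\Q}(A,F)$ is bijective. So the
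isomorphism comes from a closed morphism $\alpha:A\to F$. This defines a
distinguished h-complex, so $j$ is a deflation. Thus (a) holds.

Suppose that $X$ is homotopy left exact. Then $\Tot X\cong D_X$, and $D_X$ is
effaceable because $j$ is a deflation. So $X$ is distinguished. Suppose that $X$ is
homotopy right exact, and choose a conflation $X'$ with $f'=f$. Both $\eps$ and
$\eps'$ induce bijections on $\Hom_{\D}(-,T)$ for $T\in\A$, so they differ by an
isomorphism $C'\to C$ of $H^0(\A)$. Again $X$ is distinguished. In either case $X$ is a
conflation. This proves (b), and shows that the exact structure is the canonical
one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amiot} C.~Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009),
2525--2590.
\bibitem{BN} M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated
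categories}, Compositio Math. \textbf{86} (1993), 209--234.
\bibitem{Chen1} X.~Chen, \emph{Exact dg categories I: foundations},
arXiv:2402.10694.
\bibitem{Chen2} X.~Chen, \emph{Exact dg categories II: the embedding theorem},
arXiv:2406.11226.
\bibitem{Keller90} B.~Keller, \emph{Chain complexes and stable categories},
Manuscripta Math. \textbf{67} (1990), 379--417.
\bibitem{Keller94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{27} (1994), 63--102.
\bibitem{Klemenc} J.~Klemenc, \emph{The stable hull of an exact
$\infty$-category}, arXiv:2010.04957.
\bibitem{Lefevre} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories},
Ph.D. thesis, Universit\'e Paris 7, 2003.
\bibitem{MN} N.~Mochizuki and H.~Nakaoka, \emph{Higher exact dg-categories},
arXiv:2604.05493.
\bibitem{NP1} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin
cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg.
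\textbf{60} (2019), 117--193.
\bibitem{NP2} H.~Nakaoka and Y.~Palu, \emph{External triangulation of the homotopy
category of exact quasi-category}, arXiv:2004.02479.
\bibitem{Neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud.,
vol.~148, Princeton University Press, 2001.
\bibitem{NW} M.~Nielsen and C.~Winges, \emph{The presentable stable envelope of an
exact category}, arXiv:2506.02598.
\bibitem{SW} V.~Saunier and C.~Winges, \emph{On exact categories and their stable
envelopes}, arXiv:2502.03408.
\end{thebibliography}

\end{document}
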